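\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\RP}{\mathbb R_+}
\newcommand{\Exp}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\title{An integral test for cutpoints of\\ non-homogeneous random walks}
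\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the transition between finitely many and infinitely many cutpoints for near-critical processes on the half-line. The criterion is an integral test for adapted processes whose increments have $2+\eps$ conditional moments, and neither half of it uses the Markov property. For elliptic Markov chains with bounded jumps we give a necessary and sufficient condition with no assumption on the drift. We also find the order of the tail of the number of cutpoints in the critical window, and show that non-degenerate centred random walks of finite variance in $\R^d$, $d\ge3$, have infinitely many cut annuli in every norm. This settles two problems and a conjecture of Lo, Menshikov and Wade, and a conjecture of Cs\'aki, F\"oldes and R\'ev\'esz.
\end{abstract}

\section{Introduction and main results}
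\label{sec:intro}

A level $x$ is a cutpoint of a process on $\RP$ if the path lies in $[0,x]$ up to some visit to $x$, and in $(x,\infty)$ afterwards. A transient process may have only finitely many cutpoints. The aim of this paper is to determine exactly when that happens for processes of Lamperti type~\cite{lamp}, whose drift at $x$ is of order $1/x$.

The subject starts with the work of Erd\H os and Taylor~\cite{et} on simple random walk. James and Peres~\cite{jp} proved that transient lattice walks with bounded increments have infinitely many cutpoints, and James, Lyons and Peres~\cite{jlp} found a transient birth-and-death chain with finitely many. Cs\'aki, F\"oldes and R\'ev\'esz~\cite{cfr} gave a series test for birth-and-death chains with non-negative drift, whose divergent half needs an extra growth hypothesis. That hypothesis remains in the later versions for jumps of size at most two~\cite{tw} and for weak cutpoints~\cite{ww}. Halberstam and Hutchcroft~\cite{hh}, following~\cite{bgs}, gave an integral condition on the decay of the Green function under which a countable Markov chain has infinitely many times at which its past and future are disjoint; at such a time the past and future need not be separated by a level.

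Closest to the present paper is that of Lo, Menshikov and Wade~\cite{lmw}, on processes with bounded increments. Write $\mu_1,\mu_2$ for the first two increment moments at $x$. They obtain infinitely many cutpoints for adapted processes when $2x\mu_1-\mu_2$ lies between two positive constants, and finitely many for Markov chains when $\mu_1\ge0$ and $2x\mu_1-\mu_2\le C/\log x$. Their Problem~1.6 asks for the sharp transition. We find it, and also remove the Markov property from the second result and the boundedness of the increments from both.

Let $X=(X_n)_{n\ge0}$ be an $\RP$-valued process adapted to $(\cF_n)$, and put
\[ \Delta_n:=X_{n+1}-X_n,\qquad \mu_n:=\Exp(\Delta_n\mid\cF_n),\qquad v_n:=\Exp(\Delta_n^2\mid\cF_n). \]
A statement holds \emph{for large $X_n$} if there is a constant $x_0$ such that, for every $n$, it holds a.s.\ on $\{X_n>x_0\}$. We use the terminology of~\cite{cfr,lmw}.

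\begin{definition}
\label{def:cut}
Call $x$ a \emph{cutpoint} if, for some $n$, we have $X_n=x$, $X_m\le x$ for $m<n$, and $X_m>x$ for $m>n$. It is a \emph{strong} cutpoint if moreover $X_m<x$ for $m<n$. An \emph{$(h,k)$ cut interval} is an interval of length at least $h$ whose interior contains at least $k$ points of the path, and contains no point of the path that is not a strong cutpoint.
\end{definition}

Write $\cC$ and $\cC_s$ for the sets of cutpoints and strong cutpoints. We say that $X$ has \emph{infinitely many cut intervals} if for all $h>0$ and $k\in\N$ it has infinitely many disjoint $(h,k)$ cut intervals. This implies $\#\cC_s=\infty$. Our hypotheses are drawn from the following list.
\begin{description}
\item[(N)] $\limsup_{n\to\infty}X_n=\infty$, a.s.
\item[(B)] There is $B<\infty$ such that $|\Delta_n|\le B$ a.s., for all $n$.
\item[(L)] There are $p>2$ and $B_p<\infty$ such that $\Exp(|\Delta_n|^p\mid\cF_n)\le B_p$ a.s., for all $n$.
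\item[(V)] There is $v_*>0$ such that $v_n\ge v_*$ for large $X_n$.
\end{description}
Condition (B) implies (L) for every $p$. We compare $2X_n\mu_n/v_n-1$ with a function $a(X_n)$, which may oscillate and change sign, subject to a weak regularity condition.
\begin{description}
\item[(R)] The function $a:[1,\infty)\to[-1,\infty)$ is bounded and Borel, and for some $\delta>0$ we have $|a(y)-a(x)|\le x^{-\delta}$ whenever $x$ is large and $|y-x|\le x^\delta$.
\end{description}
With the convention $1/\infty=0$, define
\begin{equation}
\label{eq:D}
D(x):=\int_x^\infty\exp\Bigl(-\int_x^y\frac{1+a(u)}{u}\,du\Bigr)dy,\qquad \cJ(a):=\int_\re^\infty\frac{dx}{D(x)\log x}.
\end{equation}

\begin{theorem}
\label{thm:inf}
Assume \textup{(N)}, \textup{(L)}, \textup{(V)} and \textup{(R)}, with $\sup a<p-2$, and suppose that
\begin{equation}
\label{eq:lower}
2X_n\mu_n\ge(1+a(X_n))v_n\quad\text{for large }X_n.
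\end{equation}
If $\cJ(a)=\infty$, then a.s.\ $X$ has infinitely many cut intervals.
\end{theorem}

The restriction on $\sup a$ is void under (B). For constant $a>0$ we have $D(x)=x/a$, which gives the almost-sure statement of~\cite[Theorem~1.2]{lmw} without the upper bound on the drift assumed there. The converse is as follows.

\begin{theorem}
\label{thm:fin}
Assume \textup{(N)} and \textup{(R)}, and suppose that
\begin{equation}
\label{eq:upper}
2X_n\mu_n\le(1+a(X_n))v_n\quad\text{for large }X_n.
\end{equation}
Suppose also that either \textup{(B)} holds, or \textup{(L)} and \textup{(V)} hold and $\mu_n\ge0$ for large $X_n$. If $\cJ(a)<\infty$, then $\#\cC<\infty$ a.s.
\end{theorem}

Taking $a(x)=A/\log x$ for large $x$, with $A>1$, gives~\cite[Theorem~1.3]{lmw} with no Markov property and no sign condition on the drift. Under the hypotheses of Theorem~\ref{thm:inf} with equality in~\eqref{eq:lower}, the two theorems show that $\cJ(a)=\infty$ is necessary and sufficient for $\#\cC=\infty$. This solves Problem~1.6 of~\cite{lmw}.

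Under the usual sufficient condition for transience, $\liminf a(x)\log x>1$, the test can be read directly from the drift. Put
\[ \cI(a):=\int_\re^\infty\frac{a(x)}{x\log x}\,dx. \]

\begin{corollary}
\label{cor:explicit}
Assume \textup{(N)}. Let $a:[1,\infty)\to\RP$ either satisfy \textup{(R)} or be non-increasing.
\begin{itemize}
\item[(a)] If \textup{(L)}, \textup{(V)} and~\eqref{eq:lower} hold, $\liminf_{x\to\infty}a(x)\log x>1$, and $\cI(a)=\infty$, then a.s.\ $X$ has infinitely many cut intervals.
\item[(b)] If~\eqref{eq:upper} and one of the alternatives in Theorem~\ref{thm:fin} hold, and $\cI(a)<\infty$, then $\#\cC<\infty$ a.s.
\end{itemize}
\end{corollary}

For example, $a(x)=(\log\log x)^{-\beta}$, $\beta>0$, gives infinitely many cutpoints exactly when $\beta\le1$, as in the nearest-neighbour case~\cite[Theorem~5.1]{cfr}.

For Markov chains we can dispense with the comparison function altogether. The first condition below is implied by the one of the same name in~\cite{lmw}, and it implies (N). The second follows from (L) and (V) if the negative part of the drift vanishes at infinity (Lemma~\ref{lem:up}).
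\begin{description}
\item[(M)] $X$ is an irreducible, time-homogeneous Markov chain on an unbounded set $\cX=\{s_0<s_1<\cdots\}\subset\RP$ with $\sup_x\#(\cX\cap[x,x+1])<\infty$. There are $m_0\in\N$ and $\delta_0>0$ such that, for all large $j$, with probability at least $\delta_0$ the chain started at $s_j$ first enters $(s_j,\infty)$ within $m_0$ steps and at the point $s_{j+1}$.
\item[(U)] There are $\eps>0$ and $K<\infty$ such that $\Pr(\eps\le\Delta_n\le K\mid\cF_n)\ge\eps$ for large $X_n$.
\end{description}

\begin{definition}
\label{def:cap}
Let $\cZ\subset\RP$ be locally finite, let $w:\cZ\to\RP$, and write $w[x,y]:=\sum_{z\in\cZ\cap[x,y]}w(z)$. We say that $w$ has \emph{infinite capacity} if there is $u:\cZ\to\RP$ with $u\le w$, $\sum_y u(y)=\infty$, and
\begin{equation}
\label{eq:cap}
\sup_{x\in\cZ}\ \sum_{y\ge x:\ 0<w[x,y]\le1}\frac{u(y)}{w[x,y]}<\infty.
\end{equation}
\end{definition}

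\begin{theorem}
\label{thm:markov}
Assume \textup{(M)} and \textup{(B)}, and for $x\in\cX$ let $q(x):=\Pr_x(X_n>x\text{ for all }n\ge1)$.
\begin{itemize}
\item[(a)] Suppose that \textup{(U)} holds. If $q$ has infinite capacity, then a.s.\ $X$ has infinitely many cut intervals. If not, then $\#\cC<\infty$ a.s.
\item[(b)] Suppose that \textup{(V)} holds and that $\Exp_x\Delta_0\ge-x^{-\delta}$ for some $\delta>0$ and all large $x$. Then \textup{(U)} holds, and the first alternative in \textup{(a)} occurs if and only if
\begin{equation}
\label{eq:series}
\sum_{x\in\cX,\ x\ge3}\frac{q(x)}{\log x}=\infty.
\end{equation}
\end{itemize}
\end{theorem}

For a birth-and-death chain with non-negative drift, $q(n)$ is within a factor $2$ of the quantity denoted $1/D(n)$ in~\cite{cfr}. So (b) is their Theorem~1.1 without the hypothesis $D(n)=O(n\log n)$, which they expected to be removable, and without the monotonicity of $D$ that their proof also uses (see~\cite{ww}). It proves their Conjecture~1.1, that $\#\cC<\infty$ if and only if $\#\cC_s<\infty$. An example at the end of Section~\ref{sec:markov} shows that the lower bound on the drift cannot be omitted from (b).

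The last result of this section describes the number of cutpoints in the critical window.

\begin{theorem}
\label{thm:tail}
Assume \textup{(N)}, \textup{(B)} and \textup{(V)}, and that $0\le2X_n\mu_n\le(1+A/\log X_n)v_n$ for large $X_n$, where $A<\infty$. Then there are $x_1,C<\infty$ such that
\[ \Pr\bigl(\#(\cC\cap[x_1,\infty))>t\bigr)\le C/t\quad\text{for all }t>0. \]
If also $2X_n\mu_n\ge(1+A'/\log X_n)v_n$ for large $X_n$, with $A'>1$, then $\Pr(\#\cC_s>t)\ge c/t$ for some $c>0$ and all large $t$.
\end{theorem}

On a locally finite state space $\#(\cC\cap[0,x_1))$ is bounded. Hence $\Exp[(\#\cC)^\alpha]<\infty$ for all $\alpha\in(0,1)$ under the hypotheses of~\cite[Theorem~1.3]{lmw}, which is Conjecture~1.5 of that paper.

Both halves of the integral test rest on one decomposition. The process attempts a cut at a new maximum; if it falls back, it makes its next attempt on passing the highest level reached so far. Successive attempts of this kind appear in Burdzy's proof~\cite{burdzy} that Brownian motion has no points of increase, and the factor $1/\log x$ has the same origin as in~\cite{peres}. We compare the probability that an attempt succeeds with the expected distance that it covers. Each direction of this comparison needs only a one-sided hitting estimate, and no independence.

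\section{Application to higher dimensions}
\label{sec:dim}

For a process $(\xi_n)$ in $\R^d$ and a norm $\|\cdot\|$, a \emph{cut annulus} is a set $\{z:\|z\|\in I\}$, where $I$ is a cut interval of $X_n=\|\xi_n\|$. For centred random walks with bounded increments, \cite{lmw} (see also~\cite{jp}) gives infinitely many cut annuli in the norm determined by the covariance matrix. Problem~2.3 of~\cite{lmw} asks whether Euclidean annuli will do for every covariance. They will, and finite variance suffices.

\begin{theorem}
\label{thm:walk}
Let $d\ge3$, and let $\xi_n=\zeta_1+\dots+\zeta_n$, where $\zeta,\zeta_1,\zeta_2,\ldots$ are i.i.d.\ in $\R^d$ with mean zero and a finite, positive-definite covariance matrix. For any norm on $\R^d$, a.s.\ there are infinitely many cut annuli.
\end{theorem}

The proof is in Section~\ref{sec:inf}. Our second application treats the boundary case `$2U=V$' of the elliptic random walks, which is excluded in~\cite[\S2]{lmw}. Take the Euclidean norm, and let $(\xi_n)$ be adapted, with uniformly bounded increments $\theta_n=\xi_{n+1}-\xi_n$ satisfying $\Exp(\theta_n\mid\cF_n)=0$. Put
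\[ U_n:=\Exp\bigl(\langle\xi_n/\|\xi_n\|,\theta_n\rangle^2\mid\cF_n\bigr),\qquad V_n:=\Exp(\|\theta_n\|^2\mid\cF_n). \]

\begin{corollary}
\label{cor:elliptic}
Suppose that, for some $\eps_0>0$, $V_n\ge\eps_0$ always and $U_n\ge\eps_0$ for large $\|\xi_n\|$. Let $a\ge0$ satisfy \textup{(R)}.
\begin{itemize}
\item[(a)] If $V_n\ge(2+a(\|\xi_n\|))U_n$ for large $\|\xi_n\|$, $\liminf_{x\to\infty}a(x)\log x>1$, and $\cI(a)=\infty$, then a.s.\ there are infinitely many cut annuli.
\item[(b)] If $V_n\le(2+a(\|\xi_n\|))U_n$ for large $\|\xi_n\|$, and $\cI(a)<\infty$, then a.s.\ $(\|\xi_n\|)$ has finitely many cutpoints.
\end{itemize}
\end{corollary}

\begin{proof}
The process $X_n=\|\xi_n\|$ satisfies (B). Computing the conditional mean of $X_{n+1}^2-X_n^2$ in two ways gives $2X_n\mu_n+v_n=V_n\ge\eps_0$, so exit times from balls are finite and (N) holds. Since $\Delta_n=\langle\xi_n/X_n,\theta_n\rangle+O(1/X_n)$, we have $v_n=U_n+O(1/X_n)$, and (V) holds. Thus in (a) we have~\eqref{eq:lower} with $(a(x)-C/x)^+$ in place of $a(x)$, and in (b) we have~\eqref{eq:upper} with $a(x)+C/x$. Apply Corollary~\ref{cor:explicit}.
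\end{proof}

\section{Separating points, records and overshoots}
\label{sec:prelim}

Write $X_n^*:=\max_{m\le n}X_m$, with $X^*_\infty=\infty$ in view of (N), and
\[ \tau_{n,x}:=\min\{m\ge n:X_m\le x\},\quad \eta_{n,x}:=\min\{m\ge n:X_m>x\},\quad \eta_x:=\eta_{0,x}. \]
Estimates conditional on $\cF_n$ extend, by partitioning, to finite stopping times and to random levels that take countably many values and are known at the stopping time. The constants $c,C\in(0,\infty)$ may change from line to line, but do not depend on times or levels.

As in~\cite{lmw}, a level $y\ge X_0$ is a \emph{separating point} if $\tau_{\eta_y,y}=\infty$. The set $\cS$ of these contains $\cC$. If $\cS$ is unbounded then $X_n\to\infty$. The time $n$ in Definition~\ref{def:cut} is the \emph{cut time} of the cutpoint $x$. Cutpoints in $[0,y]$ have distinct cut times smaller than $\eta_y$, so under (N) a bounded $\cC$ is finite.

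The first lemma extends~\cite[Lemma~4.1]{lmw}.

\begin{lemma}
\label{lem:up}
Assume \textup{(L)} and \textup{(V)}, and that for each $\alpha>0$ we have $\mu_n\ge-\alpha$ for large $X_n$. Then \textup{(U)} holds.
\end{lemma}

\begin{proof}
H\"older's inequality gives $v_n^{p-1}\le B_p\,\Exp(|\Delta_n|\mid\cF_n)^{p-2}$. Hence $2\Exp(\Delta_n^+\mid\cF_n)=\Exp(|\Delta_n|\mid\cF_n)+\mu_n\ge c$ for large $X_n$. On the other hand
\[ \Exp(\Delta_n^+\mid\cF_n)\le\eps+K\,\Pr(\eps\le\Delta_n\le K\mid\cF_n)+B_pK^{1-p}. \]
Choose $K$ large and then $\eps$ small.
\end{proof}

\begin{lemma}
\label{lem:records}
Assume \textup{(U)}, and let $\cR_j:=\{n:X_n=X_n^*\in[j,j+1)\}$. For all large $j$ and all finite stopping times $\sigma$, $\Exp(\#\{n\in\cR_j:n\ge\sigma\}\mid\cF_\sigma)\le C$.
\end{lemma}

\begin{proof}
At each $n\in\cR_j$ the maximum rises by at least $\eps$ with conditional probability at least $\eps$. This can happen at no more than $1+1/\eps$ of the times in $\cR_j$.
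\end{proof}

When the increments are unbounded we need control of overshoots, under the following condition.
\begin{description}
\item[(O)] There is a non-increasing $H:\RP\to[0,1]$ with $\int_0^\infty yH(y)\,dy<\infty$ such that, for large $X_n$, we have $\mu_n\ge0$ and $\Pr(\Delta_n>y\mid\cF_n)\le H(y)$ for all $y\ge0$.
\end{description}

\begin{lemma}
\label{lem:over}
Suppose that \textup{(U)} and \textup{(O)} hold on $\{X_n>x_0\}$. For each $\alpha>0$ there is $K'<\infty$ such that, for all $n$ and $z$,
\[ \Pr(\eta_{n,z}<\tau_{n,x_0},\ X_{\eta_{n,z}}>z+K'\mid\cF_n)\le\alpha\quad\text{on }\{X_n\le z\}. \]
\end{lemma}

\begin{proof}
For $y\ge1$ put $\omega(y):=y^{-1}\int_{y/2}^\infty H$ and $\phi(y):=\int_y^\infty(u-y)\omega(u)\,du$. Then $\omega$ is non-increasing, $H\le2\omega$, and $\int_1^\infty y\omega(y)\,dy<\infty$. So $\phi$ is convex and non-increasing, $\phi''=\omega$, and both $\phi(y)$ and $y\phi'(y)$ tend to $0$ as $y\to\infty$.

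Take $K'\ge2$, and set $\tilde\phi(y):=\phi(\max(y,K'/2))$, $Y_m:=z+K'-X_m$ and $\nu:=\min(\eta_{n,z},\tau_{n,x_0})$. For $n\le m<\nu$ we have $y:=Y_m\ge K'$, and convexity gives
\[ \tilde\phi(y-\Delta_m)-\tilde\phi(y)\ge|\phi'(y)|\min(\Delta_m,y-K'/2)+\tfrac12\eps^2\omega(y)\one\{\Delta_m\ge\eps\}. \]
By (O) the conditional mean of the minimum is at least $-\int_{y/2}^\infty H=-y\omega(y)$. Hence, for $K'$ large,
\[ \Exp\bigl(\tilde\phi(Y_{m+1})-\tilde\phi(Y_m)\mid\cF_m\bigr)\ge\bigl(\tfrac12\eps^3-y|\phi'(y)|\bigr)\omega(y)\ge\tfrac14\eps^3\omega(Y_m). \]
Since $0\le\tilde\phi\le\phi(K'/2)$, it follows that $\Exp(\sum_{n\le m<\nu}\omega(Y_m)\mid\cF_n)\le4\eps^{-3}\phi(K'/2)$. The event in the lemma requires $\Delta_m>Y_m$ for some $m\in[n,\nu)$. As $H\le2\omega$, its conditional probability is at most $8\eps^{-3}\phi(K'/2)$, which tends to $0$ as $K'\to\infty$.
\end{proof}

\section{Hitting probability estimates}
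\label{sec:hit}

Assume (R); we may take $\delta\le1/2$. Let $s(y):=\exp(-\int_1^y(1+a(u))u^{-1}du)$, so that $D(x)=s(x)^{-1}\int_x^\infty s$. As $a$ is bounded, $s(y)\asymp s(x)$ for $y\in[x/2,4x]$. Therefore $\int_{x/2}^{4x}s\le C\int_{4x}^{8x}s$, and so
\begin{equation}
\label{eq:Dreg}
D(y)\asymp D(x)\quad\text{for }x\ge2,\ y\in[x/2,4x].
\end{equation}
Under (B) put $\gamma:=1/2$ and $\lambda(x):=B$. Otherwise fix $\gamma\in(0,1)$ with $(1-\gamma)p>2$, and put $\lambda(x):=x^{1-\gamma}$.

\begin{lemma}
\label{lem:hit}
The following hold on $\{X_n>x\}$, for all $n$ and all large $x$.
\begin{itemize}
\item[(a)] Under the hypotheses of Theorem~\ref{thm:inf}, with $\cJ(a)=\infty$ weakened to $D<\infty$,
\begin{equation}
\label{eq:esc-low}
\Pr(\tau_{n,x}=\infty\mid\cF_n)\ge c\min\Bigl(1,\int_x^{X_n}\frac{du}{D(u)}\Bigr).
\end{equation}
\item[(b)] Under the hypotheses of Theorem~\ref{thm:fin} other than $\cJ(a)<\infty$, for all $y>x$,
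\begin{align}
\label{eq:esc-up}
\Pr(\tau_{n,x}=\infty\mid\cF_n)&\le C\,\frac{X_n-x+\lambda(x)}{D(x)},\\
\label{eq:ruin}
\Pr(\eta_{n,y}<\tau_{n,x}\mid\cF_n)&\le C\,\frac{X_n-x+\lambda(x)}{\min(y-x,x)}.
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
We use perturbed scale functions as Lyapunov functions, in the spirit of~\cite{lamp,mpw}. For a small $\kappa>0$, chosen below, let $s_\pm$ and $D_\pm$ be defined as $s$ and $D$ with $a(u)\pm u^{-\kappa}$ in place of $a(u)$, and let $g_\pm(y):=\int_1^ys_\pm$. Then $s_\pm\asymp s$ and $D_\pm\asymp D$. The function $s_\pm$ is absolutely continuous with derivative $-(1+a(u)\pm u^{-\kappa})s_\pm(u)/u$. This expression is $O(s_\pm(y)/y)$ for $|u-y|\le y/2$, and by (R) it varies by $O(y^{-\delta}s_\pm(y)/y)$ over $|u-y|\le y^\delta$. Put
\[ P_\pm(y,t):=t-\frac{1+a(y)\pm y^{-\kappa}}{2y}\,t^2. \]
Taylor's formula with integral remainder gives, for large $y$ and $|t|\le y/2$,
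\begin{equation}
\label{eq:taylor}
|g_\pm(y+t)-g_\pm(y)-s_\pm(y)P_\pm(y,t)|\le C\,\frac{s_\pm(y)}{y}\,t^2\bigl(y^{-\delta}+\one\{|t|>y^\delta\}\bigr).
\end{equation}
For large $X_m$, conditions (L) and (V) give
\begin{equation}
\label{eq:trunc}
\Exp(\Delta_m^2\one\{|\Delta_m|>r\}\mid\cF_m)\le Cr^{2-p}v_m\qquad(r>0).
\end{equation}

(a) Choose $A\in(0,p-2)$ with $a\le A$, and $\kappa<\min(\delta,\delta(p-2),p-2-A)$. Let $\Phi(y):=g_-(\max(y,x))$, and take $y>x$. For $|t|\le y/2$ we have $\Phi(y+t)\ge g_-(y+t)$. For $|t|>y/2$ we have $|P_-(y,t)|\le Ct^2/y$ and
\[ \Phi(y+t)-\Phi(y)\ge-g_-(y)\ge-s_-(y)\int_1^y(y/u)^{1+A}du\ge-Cs_-(y)y^{1+A}. \]
Together with~\eqref{eq:taylor}, this shows that for all $t\ge-y$,
\[ \Phi(y+t)-\Phi(y)\ge s_-(y)P_-(y,t)-C\,\frac{s_-(y)}{y}\,t^2\bigl(y^{-\delta}+\one\{|t|>y^\delta\}+y^A\one\{|t|>y/2\}\bigr). \]
Put $y=X_m$ and $t=\Delta_m$. By~\eqref{eq:lower}, $\Exp(P_-(y,\Delta_m)\mid\cF_m)\ge y^{-1-\kappa}v_m/2$. By~\eqref{eq:trunc} and the choice of $\kappa$, the error term has conditional mean $o(y^{-1-\kappa})s_-(y)v_m$. So for large $x$ the process $\Phi(X_m)$, $m\ge n$, stopped at $\tau_{n,x}$, is a submartingale. With $f(y):=\int_y^\infty s_-$, the stopped process $f(\max(X_m,x))$ is thus a non-negative supermartingale, and
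\[ \Pr(\tau_{n,x}<\infty\mid\cF_n)\le\frac{f(X_n)}{f(x)}=\exp\Bigl(-\int_x^{X_n}\frac{du}{D_-(u)}\Bigr). \]
This gives~\eqref{eq:esc-low}.

(b) Let $\Phi(y):=g_+(\max(y,x-\lambda(x)))-g_+(x-\lambda(x))$, and take $y=X_m>x$. By~\eqref{eq:upper}, $\Exp(P_+(y,\Delta_m)\mid\cF_m)\le-y^{-1-\kappa}v_m/2$. Under (B) the truncation in $\Phi$ does not affect the next step, and~\eqref{eq:taylor} shows that $\Phi(X_m)$ has non-positive conditional drift if $\kappa<\delta$ and $x$ is large.

In the other case take $\kappa<\min(\delta,\delta(p-2),\gamma)$. If $|t|\le y^{1-\gamma}$, then $y+t\ge x-x^{1-\gamma}$, so~\eqref{eq:taylor} applies to $\Phi$. If $|t|>y^{1-\gamma}$, then $\Phi(y+t)-\Phi(y)\le s_+(y)|t|$, because $g_+$ is increasing and concave; moreover $|t|+|P_+(y,t)|\le Ct^2y^{\gamma-1}$. By~\eqref{eq:trunc}, these jumps contribute an error of at most
\[ Cs_+(y)y^{\gamma-1-(1-\gamma)(p-2)}v_m\le Cs_+(y)y^{-1-\gamma}v_m. \]
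Again all errors are $o(y^{-1-\kappa})s_+(y)v_m$.

In both cases $\Phi(X_m)$, stopped at $\tau_{n,x}$, is a non-negative supermartingale. Hence, for any $y>x$, $\Pr(\eta_{n,y}<\tau_{n,x}\mid\cF_n)\le\Phi(X_n)/\Phi(y)$. Here
\[ \Phi(X_n)\le Cs(x)(X_n-x+\lambda(x)),\quad \Phi(y)\ge cs(x)\min(y-x,x),\quad \Phi(\infty)\ge cs(x)D(x). \]
This proves~\eqref{eq:ruin}, and~\eqref{eq:esc-up} follows from (N) on letting $y\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inf}: Infinitely many cutpoints}
\label{sec:inf}

We prove a general statement that also serves for Theorems~\ref{thm:markov} and~\ref{thm:walk}. The construction of a cut interval from a run of upward steps, and the appeal to L\'evy's zero--one law, follow~\cite{lmw,jp}. The second moment method of those papers is replaced by the comparison described in Section~\ref{sec:intro}.

\begin{proposition}
\label{prop:main}
Assume \textup{(N)}, \textup{(U)}, and either \textup{(B)} or \textup{(O)}. Let $w:\cZ\to\RP$ have infinite capacity, and suppose that for some $b_0,c_0>0$, all large $x$, and all $n$,
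\begin{equation}
\label{eq:escape}
\Pr(\tau_{n,x}=\infty\mid\cF_n)\ge c_0\min(1,w[x+b_0,X_n]),\quad\text{a.s.}
\end{equation}
Then a.s.\ $X$ has infinitely many cut intervals.
\end{proposition}

\begin{proof}
Let $u$ be as in Definition~\ref{def:cap}, and let $x_0$ be large enough for all the hypotheses. We first claim that, after increasing $K$, there is $x_1\ge x_0$ with
\begin{equation}
\label{eq:tight}
\Pr(X_{\eta_z}\le z+K\mid\cF_n)\ge c\quad\text{on }\{X_n>x_1,\ X_n^*\le z\}.
\end{equation}
This is clear under (B). Under (O), since $\sum w=\infty$, \eqref{eq:escape} gives $\Pr(\tau_{n,x_0}=\infty\mid\cF_n)\ge c_0$ on $\{X_n>x_1\}$ for some $x_1$, and we apply Lemma~\ref{lem:over} with $\alpha=c_0/2$.

\emph{Step 1: runs of upward steps.} Fix $h,k$, and set $b:=b_0+h+(k+1)K$ and $\ell:=\lceil b/\eps\rceil$. From now on $y$ ranges over $\cZ\cap(x_1+b,\infty)$. Let $\sigma_y:=\eta_{y-b}+\ell$ and
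\[ G_y:=\{X_{\eta_{y-b}}\le y-b+K\}\cap\{\eps\le\Delta_m\le K\text{ for }\eta_{y-b}\le m<\sigma_y\}\in\cF_{\sigma_y}. \]
On $G_y$ we have $X_{\sigma_y}=X^*_{\sigma_y}>y$. If in addition $\tau_{\sigma_y,y-b_0}=\infty$, then $[y-b,y-b_0]$ is an $(h,k)$ cut interval. Indeed, its interior is visited only during the increasing run, and contains the first $k$ points of that run.

We show that
\begin{equation}
\label{eq:supply}
\sum_yu(y)\one_{G_y}=\infty,\quad\text{a.s.}
\end{equation}
On $\{X_n>x_1\}$, by~\eqref{eq:tight} and (U), $\Pr(G_y\mid\cF_n)\ge c_1>0$ for all $y\ge X_n^*+b$. Thus the sum of $u(y)\one_{G_y}$ over $X_n^*+b\le y\le N$ is at least $c_1/2$ times the corresponding sum of $u(y)$, with conditional probability at least $c_1/2$. Letting $N\to\infty$, the event in~\eqref{eq:supply} has conditional probability at least $c_1/2$ on $\{X_n>x_1\}$. Since $X_n>x_1$ infinitely often, L\'evy's zero--one law gives~\eqref{eq:supply}.

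\emph{Step 2: attempts.} Fix $y_0$, and let $Y_1$ be the least $y\ge y_0$ for which $G_y$ occurs. Given $Y_i$, put
\[ S_i:=\sigma_{Y_i},\qquad T_i:=\tau_{S_i,Y_i-b_0}. \]
If $T_i=\infty$, attempt $i$ \emph{succeeds}; we stop, and put $S_j=\infty$ for $j>i$. Otherwise let $Y_{i+1}$ be the least $y\ge X^*_{T_i}+b$ for which $G_y$ occurs. As $\sigma_y$ is non-decreasing in $y$, each $S_i$ is a stopping time and $Y_i$ is $\cF_{S_i}$-measurable. On $\{S_i<\infty\}$ define
\[ W_i:=\min\Bigl(1,\sum_{Y_i\le y<X^*_{T_i}+b}u(y)\Bigr),\qquad p_i:=\Pr(T_i=\infty\mid\cF_{S_i}). \]
If no attempt succeeds, then every $y\ge y_0$ for which $G_y$ occurs appears in one of these sums, and~\eqref{eq:supply} gives $\sum_iW_i=\infty$.

\emph{Step 3: distance covered against probability of success.} Let $y\ge Y_i$ and $\rho:=\eta_{S_i,y-b}$. Since $X_{S_i}=X^*_{S_i}$, the event $\{X^*_{T_i}>y-b\}$ equals $\{\rho<T_i\}$. On this event, with conditional probability at least $\eps^\ell$, the next $\ell$ steps after time $\rho$ are all at least $\eps$ and carry the process above $y$. Applying~\eqref{eq:escape} at that time, with $x=Y_i-b_0$, we obtain
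\begin{equation}
\label{eq:hazard}
p_i\ge c\min(1,w[Y_i,y])\,\Pr(X^*_{T_i}>y-b\mid\cF_{S_i}).
\end{equation}
Let $y^*$ be the least $y\ge Y_i$ with $w[Y_i,y]>1$. Then
\[ W_i\le\one\{X^*_{T_i}>y^*-b\}+\sum_{Y_i\le y<y^*}u(y)\one\{X^*_{T_i}>y-b\}. \]
Terms with $w[Y_i,y]=0$ vanish, because $u\le w$. By~\eqref{eq:hazard} and~\eqref{eq:cap}, $\Exp(W_i\mid\cF_{S_i})\le Cp_i$. At most one attempt succeeds, so
\[ \Exp\sum_iW_i\one\{S_i<\infty\}\le C\sum_i\Pr(S_i<\infty,\ T_i=\infty)\le C. \]
By Step~2, some attempt succeeds a.s., and it produces an $(h,k)$ cut interval in $[y_0-b,\infty)$. As $y_0$ is arbitrary, there are infinitely many disjoint ones. Finally, it is enough to consider integer $h$ and $k$.
\end{proof}

\begin{lemma}
\label{lem:log}
Let $\sup_x\#(\cZ\cap[x,x+1])<\infty$. If $\sum_{y\in\cZ,\,y\ge3}w(y)/\log y=\infty$, then $w$ has infinite capacity.
\end{lemma}

\begin{proof}
Let $u(y):=w(y)/\log y$ if $y\ge3$ and $w(y)\ge y^{-2}$, and $u(y):=0$ otherwise. Then $u\le w$ and $\sum u=\infty$. Given $x$, let $y_1$ be the least $y\ge x$ with $u(y)>0$. Then $w[x,y_1]\ge y_1^{-2}$. Using $(t'-t)/t'\le\log(t'/t)$ for consecutive partial sums $t\le t'$ of $w$, the sum in~\eqref{eq:cap} is at most
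\[ \frac1{\log y_1}\sum_{y\ge y_1:\ w[x,y]\le1}\frac{w(y)}{w[x,y]}\le\frac{1+2\log y_1}{\log y_1}\le3.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Since $a\ge-1$, we have $\mu_n\ge0$ for large $X_n$. So (U) holds by Lemma~\ref{lem:up}, and (O) holds with $H(y)=\min(1,B_py^{-p})$. For integers $y\ge2$ let $w(y):=\int_{y-1}^ydu/D(u)$. As $\cJ(a)=\infty$, the function $D$ is finite and, by Lemma~\ref{lem:log}, $w$ has infinite capacity. Lemma~\ref{lem:hit}(a) gives~\eqref{eq:escape} with $b_0=1$. Apply Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Let $X_n=\|\xi_n\|$, which satisfies (N). Choose a linear functional $\varphi$ of dual norm $1$ with $\varphi(\xi_n)=X_n$. Then $\varphi(\zeta_{n+1})\le\Delta_n\le\|\zeta_{n+1}\|$, so (O) holds with $H(y)=\Pr(\|\zeta\|>y)$. By compactness, $\Exp\varphi(\zeta)^+$ is bounded below uniformly in $\varphi$. Hence there are $\eps,K$ with $\Pr(\varphi(\zeta)\ge\eps,\ \|\zeta\|\le K)\ge\eps$ for all $\varphi$, and (U) holds. By Proposition~\ref{prop:main} and Lemma~\ref{lem:log}, with $w(y)=1/y$ on $\N$ and $b_0=1$, it suffices to prove that for large $x$,
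\begin{equation}
\label{eq:walk}
\Pr(\tau_{n,x}=\infty\mid\cF_n)\ge c\min(1,(X_n-x)/x)\quad\text{on }\{X_n>x\}.
\end{equation}

First start the walk at a point of norm greater than $(1+\Lambda)x$. By Doob's inequality it enters the ball of radius $x$ within $\Lambda x^2$ steps with probability at most $C/\Lambda$. Esseen's concentration inequality~\cite{esseen} states that $\sup_z\Pr(\|\xi_m-z\|\le1)\le Cm^{-d/2}$ for a walk whose increments are not supported on a hyperplane. So the expected time spent in the ball of radius $2x$ after time $\Lambda x^2$ is at most $Cx^2\Lambda^{1-d/2}$. But, by Doob's inequality again, an entry into the ball of radius $x$ is followed by expected time at least $cx^2$ in the ball of radius $2x$. The probability of ever entering the smaller ball is therefore at most $C/\Lambda+C\Lambda^{1-d/2}$. Fix $\Lambda$ so that this is at most $1/2$.

Now let $R:=\Lambda x$ and $0<X_n-x\le R$. Keeping $\varphi$ fixed, put $Z_m:=\varphi(\xi_m)-x\le X_m-x$ for $m\ge n$. Let $\psi(t):=t^++(t^+)^2/R$ and $\tilde\psi(t):=\psi(\min(t,2R))\in[0,6R]$. On $\{0<Z_m\le R\}$, convexity of $\psi$ and $\psi'(Z_m)\le3$ give
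\[ \Exp\bigl(\tilde\psi(Z_{m+1})-\tilde\psi(Z_m)\mid\cF_m\bigr)\ge\eps^3/R-3\,\Exp(\|\zeta\|-R)^+. \]
This is non-negative for large $x$, since $\Exp\|\zeta\|^2<\infty$. By optional stopping, $Z$ leaves $(0,R]$ upwards with conditional probability at least $(X_n-x)/(6R)$. In that case $X$ exceeds $(1+\Lambda)x$ before $\tau_{n,x}$, and~\eqref{eq:walk} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:fin}: Finitely many cutpoints}
\label{sec:fin}

Throughout this section the hypotheses of Lemma~\ref{lem:hit}(b) are in force, except in the proof of Corollary~\ref{cor:explicit}. Let
\[ \Omega_x:=\{X_{\eta_y}\le y+x^{1-\gamma}\text{ for all }y\text{ with }\max(x,X_0)\le y\le3x\}. \]
Under (B), $\Pr(\Omega_x)=1$ for all large $x$.

\begin{lemma}
\label{lem:block}
For all large $x$,
\[ \Pr\bigl(\{\cS\cap[x,2x]\ne\emptyset\}\cap\Omega_x\bigr)\le\frac{Cx}{D(x)\log x}. \]
\end{lemma}

\begin{proof}
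Put $R_1:=\max(x,X_0)$. While $R_i<\infty$, define
\[ T_i:=\tau_{\eta_{R_i},R_i},\qquad R_{i+1}:=X^*_{T_i}; \]
once $R_i=\infty$, all later terms are $\infty$. The $T_i$ increase strictly while finite, so $R_i\to\infty$ by (N). If $T_i<\infty$, then no $y\in[R_i,R_{i+1})$ is separating, because the process exceeds $y$ before time $T_i$ and $X_{T_i}\le y$. The event in the lemma is therefore contained in the union of the events
\[ E_i:=\{R_i\le2x,\ T_i=\infty\}\cap\Omega_x. \]
Fix $t\in[x^{1-\gamma},x]$, and consider the stopping time $\rho:=\eta_{R_i+t}$. On $E_i$ we have $\rho<T_i$, $X_\rho\le R_i+2t$, and $\tau_{\rho,\lfloor R_i\rfloor}=\infty$. Also $\rho<T_i$ implies $R_{i+1}-R_i>t$. Applying~\eqref{eq:esc-up} at time $\rho$ and level $\lfloor R_i\rfloor$, and using~\eqref{eq:Dreg}, we get
\[ \Pr(E_i)\le\frac{Ct}{D(x)}\,\Pr(R_i\le2x,\ R_{i+1}-R_i>t). \]
Divide by $t$ and integrate over $[x^{1-\gamma},x]$ to obtain
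\[ \gamma\,\Pr(E_i)\log x\le\frac C{D(x)}\,\Exp\bigl[\min(R_{i+1}-R_i,x)\one\{R_i\le2x\}\bigr]. \]
The random variables in square brackets sum over $i$ to at most $2x$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:jumps}
Almost surely on $\{X_n\to\infty\}$, the event $\Omega_{2^j}$ occurs for all large $j$.
\end{lemma}

\begin{proof}
We may assume (L), and that $\mu_m\ge0$ and $v_m\ge v_*$ on $\{X_m>x_0\}$. Fix $n$, let $\nu:=\min(\eta_{n,3x},\tau_{n,x_0})$ and, for $N\ge n$, let $\nu_N:=\min(\nu,N)$. For $n\le m<\nu$ the conditional drift of $X_m^2$ is at least $v_*$. On $\{X_n\le3x\}$ we also have
\[ X_{\nu_N}^2\le20x^2+2x^{2-p}\sum_{n\le m<\nu_N}|\Delta_m|^p. \]
Hence $(v_*-2B_px^{2-p})\Exp(\nu_N-n\mid\cF_n)\le20x^2$, and so $\Exp(\nu-n)\le Cx^2$ for large $x$. Consequently
\[ \Pr(\Delta_m>x^{1-\gamma}\text{ for some }m\in[n,\nu))\le Cx^{2-(1-\gamma)p}, \]
which is summable along $x=2^j$. If $\tau_{n,x_0}=\infty$, $x\ge X_n^*$, and there is no such jump, then $\Omega_x$ occurs. On $\{X_n\to\infty\}$ we have $\tau_{n,x_0}=\infty$ for some $n$, so the Borel--Cantelli lemma completes the proof.
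\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
By~\eqref{eq:Dreg} and $\cJ(a)<\infty$, the bounds of Lemma~\ref{lem:block} are summable along $x=2^j$. If $\cS$ is unbounded then $X_n\to\infty$, so the Borel--Cantelli lemma and Lemma~\ref{lem:jumps} show that $\cS$ is a.s.\ bounded. Hence $\cC$ is a.s.\ finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
If $a$ is non-increasing, then $\bar a(x):=x^{-1}\int_x^{2x}a$ satisfies $|\bar a'(x)|\le C/x$ a.e., and hence (R). Also $a(2x)\le\bar a(x)\le a(x)$. Replacing $a(x)$ by $\bar a(x)$ in (a), and by $\bar a(x/2)$ for $x\ge2$ in (b), we may assume (R). Next replace $a$ by $\min(a,(p-2)/2)$ in (a), and by $a(x)+2/\log\max(x,\re)$ in (b). These changes preserve the hypotheses, and give $\sup a<p-2$ in (a). In both cases we now have $(1+\theta)/\log x\le a(x)\le A$ for large $x$, with some $\theta>0$ and $A<\infty$.

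It remains to check that $\cI(a)$ and $\cJ(a)$ converge or diverge together. Let $F(x):=\log(D(x)/x)$. From~\eqref{eq:D}, $1/A\le D(x)/x\le\theta^{-1}\log x$, so $F(x)=O(\log\log x)$; and $F'(x)=a(x)/x-1/D(x)$ a.e. Therefore, for a large fixed $x_2$,
\[ \int_{x_2}^N\Bigl(\frac{a(x)}x-\frac1{D(x)}\Bigr)\frac{dx}{\log x}=\Bigl[\frac{F(x)}{\log x}\Bigr]_{x_2}^N+\int_{x_2}^N\frac{F(x)}{x\log^2x}\,dx, \]
and the right-hand side is bounded in $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:markov}: Markov chains}
\label{sec:markov}

Assume (M), (B) and (U); in part (b), (U) follows from Lemma~\ref{lem:up}. All levels in this section are taken sufficiently large. Consecutive states are at most $B$ apart, by irreducibility. Put $\beta:=B(m_0+1)$. Repeated use of (M) shows that the chain can \emph{climb} from a state $x$ to a state $y\ge x$: with probability bounded below in terms of $y-x$, it first enters $[y,\infty)$ at $y$, without having gone below $x-Bm_0$.

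\begin{lemma}
\label{lem:add}
For real $x$ and states $y$, $\Pr_y(\tau_{0,x}=\infty)\ge c\min(1,q[x+\beta+1,y])$.
\end{lemma}

\begin{proof}
Write $\pi:=\Pr_y(\tau_{0,x}=\infty)$, and let $s\in(x+\beta,y]$ be a state. With probability at least $1-\pi$ the chain enters $[0,s]$, necessarily in $(s-B,s]$. It may then climb to $s$ and stay above $s$ for ever. Thus
\[ \Pr_y\bigl(\min_nX_n\in(s-\beta,s]\bigr)\ge c(1-\pi)q(s). \]
These events are contained in $\{\tau_{0,x}=\infty\}$, and only boundedly many of them can occur together. Summing over $s$ gives $\pi\ge c(1-\pi)q[x+\beta+1,y]$, which implies the claim.
\end{proof}

For the converse we decompose at the last cutpoint in an interval, as in~\cite{jlp,cfr,lmw}; the resulting link with capacity is in the spirit of~\cite{bpp}. For a bounded interval $J$ and a state $r\in J$, let
\[ u_J(r):=\Pr_r\bigl(X_n>r\text{ for all }n\ge1,\ \cC\cap J\cap(r,\infty)=\emptyset\bigr)\le q(r). \]
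By (U), the expected number of $n$ with $X_n=X_n^*=r$ is at most $1/\eps$. Decomposing according to the largest cutpoint in $J$ and its cut time gives
\begin{equation}
\label{eq:last}
\Pr(\cC\cap J\ne\emptyset)\le\eps^{-1}\sum_{r\in\cX\cap J}u_J(r).
\end{equation}
For states $y$ and $r>y+\beta$, put $g(y,r):=\Pr_y(\eta_{r-B}<\tau_{1,y})$. After the event in $g(y,r)$, the chain may climb to $r$, staying above $y$, and then realize the event in $u_J(r)$. This makes $r$ the largest cutpoint in $J$, so different $r$ give disjoint events. Hence
\begin{equation}
\label{eq:potential}
q(y)\ge c\sum_{r\in\cX\cap J,\ r>y+\beta}g(y,r)u_J(r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:markov}(a)]
If $q$ has infinite capacity, apply Lemma~\ref{lem:add} and Proposition~\ref{prop:main}. Suppose that it does not. If $\sum q<\infty$, then~\eqref{eq:last} with $J=\{r\}$ gives $\#\cC<\infty$ a.s. So assume $\sum q=\infty$.

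Let $s$ and $z>s+\beta$ be states. From $s$ the chain may step upwards until it lands in $(s+Bm_0,s+\beta]$, and then climb to $z$, staying above $s$. Thus
\begin{equation}
\label{eq:compare}
q(s)\ge c'\,\Pr_z(\tau_{0,s}=\infty),
\end{equation}
where $c'>0$ depends only on an upper bound for $z-s$. In particular $q(s)>0$ for all large $s$, since $q(z)>0$ for arbitrarily large $z$.

For each state $z$ choose a state $s(z)\in[z-\beta-B,z-\beta)$. Decomposing according to the minimum of the path and using~\eqref{eq:compare}, for states $y<t\le r$ we get
\[ \Pr_t(\tau_{0,y}=\infty)\le\sum_{z\in\cX\cap(y,r]}\Pr_z(X_n\ge z\text{ for all }n)\le C\sum_{z\in\cX\cap(y,r]}q(s(z))\le Cq[y-\beta-B,r]. \]
For $r>y+\beta$, the Markov property at time $\eta_{r-B}$ now gives $q(y)\le Cg(y,r)q[y-\beta-B,r]$. Inserting this in~\eqref{eq:potential} and dividing by $q(y)$, we obtain
\begin{equation}
\label{eq:bounded}
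\sum_{r\in\cX\cap J,\ r>y+\beta}\frac{u_J(r)}{q[y-\beta-B,r]}\le C.
\end{equation}

Partition the large states into consecutive intervals $J_1,J_2,\ldots$, each of total $q$-weight in $(1,2]$. Let $u:=u_{J_i}$ on $J_i$, and $u:=0$ on the remaining states. We check~\eqref{eq:cap} for $w=q$; only large $x$ need attention. The set $\{r\ge x:q[x,r]\le1\}$ meets at most two of the $J_i$. Choose a state $y\in[x+\beta+B,x+\beta+2B]$. The terms with $r>y+\beta$ sum to at most $2C$, by~\eqref{eq:bounded}. The others are bounded in number, and each is at most $1$. So~\eqref{eq:cap} holds. Since $q$ does not have infinite capacity, $\sum u<\infty$. By~\eqref{eq:last} and the Borel--Cantelli lemma, $\#\cC<\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}(b)]
If~\eqref{eq:series} holds, then $q$ has infinite capacity by Lemma~\ref{lem:log}. Suppose that the series converges. We may take $\delta\le1/2$. Let $J=[x,2x]$ and $\theta:=4(x/2)^{-\delta}/v_*$. Since $\re^t\ge1+t+t^2/4$ for $|t|\le1$, the process $\re^{\theta X_n}$ has non-negative conditional drift on $\{X_n\ge x/2\}$.

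Take states $r\in J$ and $y\in[r-x^\delta,r-\beta)$, so that $\theta(r-y)\le C$. One upward step, followed by optional stopping on leaving $(y,r-B]$, gives
\[ g(y,r)\ge\eps\,\frac{\re^{\theta\eps}-1}{\re^{\theta(r-y)}-1}\ge\frac c{r-y}. \]
For each $r$, these bounds sum over $y$ to at least $c\log x$. Summing~\eqref{eq:potential} over states $y\in[x/2,2x]$ and using~\eqref{eq:last}, we find
\[ \Pr(\cC\cap[x,2x]\ne\emptyset)\le C\,\frac{q[x/2,2x]}{\log x}. \]
This is summable along $x=2^j$, so $\#\cC<\infty$ a.s.
\end{proof}

To see that (b) needs a lower bound on the drift, let $x_j:=2^{j^2}$, and consider the birth-and-death chain in which the edge $\{i,i+1\}$ has resistance $\varrho_i:=\sum_{j\ge1}2^{-j-|i-x_j|}$. Its transition probabilities away from $0$ lie in $[1/3,2/3]$, and $q(i)\asymp\varrho_i/\sum_{l\ge i}\varrho_l$. Since $\varrho_{x_j}\asymp2^{-j}\asymp\sum_{l\ge x_j}\varrho_l$, we have $q(x_j)\ge c$ and $q[x_{j-1},x_j]\le C$. The second bound shows that the series in~\eqref{eq:series} converges. The first shows that $q$ has infinite capacity, by taking $u$ to be the restriction of $q$ to $\{x_j:j\ge1\}$. So the chain has infinitely many cutpoints.

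\section{Proof of Theorem~\ref{thm:tail}: The number of cutpoints}
\label{sec:tail}

We may assume $A\ge2$. For $a(x)=A/\log\max(x,\re)$ we have $D(x)=x\log x/(A-1)$ when $x\ge\re$. Condition (U) holds by Lemma~\ref{lem:up}. Summing Lemma~\ref{lem:block} over the intervals $[2^jx,2^{j+1}x]$, $j\ge0$, gives
\begin{equation}
\label{eq:beyond}
\Pr(\cC\cap[x,\infty)\ne\emptyset)\le C/\log x
\end{equation}
for large $x$. Fix a large integer $x_1$, and let $N_x:=\#(\cC\cap[x_1,x])$.

\begin{lemma}
\label{lem:second}
For $x\ge x_1$, $\Exp N_x^2\le C\log x$.
\end{lemma}

\begin{proof}
We count pairs of cut times $n\le m$ with $n\in\cR_i$ and $m\in\cR_j$, where $x_1\le i\le j\le x$. For such a pair, $m<\tau_{n,i-1}$ and $\tau_{m,j-1}=\infty$. On $\{m\in\cR_j\}$, \eqref{eq:esc-up} gives $\Pr(\tau_{m,j-1}=\infty\mid\cF_m)\le C/(j\log j)$. On $\{n\in\cR_i\}$, Lemma~\ref{lem:records} at time $\eta_{n,j-1}$ and~\eqref{eq:ruin} give
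\[ \Exp\bigl(\#\{m\in\cR_j:n\le m<\tau_{n,i-1}\}\mid\cF_n\bigr)\le C\,\Pr(\eta_{n,j-1}<\tau_{n,i-1}\mid\cF_n)\le\frac C{1+\min(j-i,i)}. \]
Finally $\Exp\,\#\cR_i\le C$. Therefore
\[ \Exp N_x^2\le C\sum_{x_1\le j\le x}\frac1{j\log j}\sum_{i=x_1}^j\frac1{1+\min(j-i,i)}\le C\sum_{x_1\le j\le x}\frac1j\le C\log x.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Lemma~\ref{lem:second} and~\eqref{eq:beyond},
\[ \Pr\bigl(\#(\cC\cap[x_1,\infty))>t\bigr)\le\frac{C\log x}{t^2}+\frac C{\log x}. \]
The choice $x=\re^t$ gives the upper bound.

For the lower bound, let $z$ be a large integer. On $\{X_0\le z\}$ we have $X_{\eta_z}\in(z,z+B]$. By (U), with probability at least $c$ the process then steps upwards until it exceeds $z+B+1$. By~\eqref{eq:esc-low}, with $a(x)=A'/\log\max(x,\re)$, it then avoids $[0,z+B]$ for ever with conditional probability at least $c/(z\log z)$. In that case $X_{\eta_z}$ is a strong cutpoint.

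Summing over $z\in[x,x^2-B]$, we see that $N:=\#(\cC_s\cap[x,x^2])$ satisfies $\Exp N\ge c_1>0$ for all large $x$. By~\eqref{eq:beyond}, there is $c_2>0$ with $\Exp[N;N\le c_2\log x]\le c_1/2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:second} then give
\[ \Pr(N>c_2\log x)\ge\frac{c_1^2}{4\,\Exp N^2}\ge\frac c{\log x}. \]
Take $\log x=t/c_2$.
\end{proof}

\end{document}
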